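# Local towers of algebras and the nilCoxeter case of the Bergeron–Lam–Li conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Lam and Li conjectured that if a tower of algebras $\bigoplus_{n\ge0}A_n$ has $\dim A_1=1$ and its Grothendieck groups are dual Hopf algebras, then these Hopf algebras come from a two-parameter Hecke tower. We study the case in which $A_3$ is local. We prove, with no further hypothesis, that $A_3$ is a twisted nilCoxeter algebra. We then show that the whole tower is a twisted nilCoxeter tower if and only if the relation $DU-UD=I$ lifts to an isomorphism on simple modules. As a consequence, a tower that satisfies Mackey's formula for modules and has $A_3$ local has the Grothendieck groups of the nilCoxeter tower, whatever the dimension of $A_1$.

## 1. Introduction

### 1.1. The classification problem

Induction and restriction in a tower of algebras $A=\bigoplus_{n\ge0}A_n$ give products and coproducts on the Grothendieck groups $G(A)$ and $K(A)$. Bergeron and Li [BL] gave axioms under which these are graded dual Hopf algebras. Bergeron, Lam and Li [BLL] passed from these Hopf algebras to Fomin's dual graded graphs [F] and deduced that $\dim A_n=(\dim A_1)^n\,n!$.

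For $\dim A_1=1$ they proposed a classification [BLL, Conjecture 6.2].

- The weak version says that $(K(A),G(A))$, with its distinguished bases, comes from the symmetric groups, the Hecke algebras at a root of unity, the $0$-Hecke algebras or the nilCoxeter algebras.
- The strong version says that $A$ itself is a two-parameter Hecke tower.

They observed that Zelevinsky's theorem [Z] gives the weak version for semisimple towers.

### 1.2. Local towers

We consider the opposite extreme, where $A_3$ is local. Here the conjecture predicts the nilCoxeter algebras, studied by Fomin and Stanley [FS] and by Khovanov [K]. The Hopf structure gives little help in this case. A local algebra has one simple module, so in degrees at most three the Grothendieck groups record nothing but dimensions.

For $c\in\mathbb C^\times$, let $N_n(c)$ be the algebra generated by $T_1,\dots,T_{n-1}$ with relations
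$$T_i^2=0,\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\qquad T_iT_{i+1}T_i=c\,T_{i+1}T_iT_{i+1}.$$
These algebras form the *twisted nilCoxeter tower* $N(c)$. It has the same Grothendieck groups as the nilCoxeter tower $N(1)$.

Our first result determines $A_3$, using only the fact that the tower continues to degree four.

**Theorem 1.1.** *Let $A$ be a tower of algebras with $\dim A_n=n!$ for $n\le4$. If $A_3$ is local, then it is generated by its two copies of $A_2$. More precisely, there is $c\in\mathbb C^\times$ and an isomorphism $N_3(c)\to A_3$ taking $T_1,T_2$ to the two images of a generator of the radical of $A_2$.*

### 1.3. Lifting the relation $DU-UD=I$

Write $\operatorname{Ind}$ and $\operatorname{Res}$ for induction and restriction along $A_n=A_n\otimes A_1\subset A_{n+1}$, where $\dim A_1=1$. The duality of graded graphs says that $\operatorname{Res}\operatorname{Ind}S$ and $S\oplus\operatorname{Ind}\operatorname{Res}S$ have the same composition factors. Asking for an isomorphism is enough to determine the tower.

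**Theorem 1.2.** *Let $A$ be a tower of algebras such that $\dim A_1=1$, $G(A)$ is a bialgebra, and $A_3$ is local. The following are equivalent.*

*(a) $A$ is isomorphic to $N(c)$ for some $c\in\mathbb C^\times$.*

*(b) $\operatorname{Res}\operatorname{Ind}S\cong S\oplus\operatorname{Ind}\operatorname{Res}S$ for every $n\ge1$ and every simple $A_n$-module $S$.*

*(c) For $n\ge3$, the algebra $A_n$ is generated by its copies of $A_3$.*

*(d) The dimension of the subalgebra of $A_n$ generated by its copies of $A_2$ is not bounded by an exponential function of $n$.*

Call $A$ a *Mackey tower* if, for all modules $M$ and $M'$, the restrictions of $\operatorname{Ind}(M\otimes M')$ are isomorphic to the direct sums prescribed by Mackey's formula (see Section 5). We do not require these isomorphisms to be natural. The strong towers of Savage and Yacobi [SY], which include the Hecke, $0$-Hecke and nilCoxeter towers, are Mackey towers.

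**Theorem 1.3.** *Let $A$ be a Mackey tower with $A_3$ local and $A_1$ of any dimension. Then every $A_n$ is local, and $A$ has a quotient by nilpotent ideals that is isomorphic to some $N(c)$. The pair $(K(A),G(A))$, with its distinguished bases, is that of the nilCoxeter tower.*

### 1.4. What is not proved

These results fall short of the full conjecture. We do not treat towers with $A_3$ nonlocal. When $A_3$ is local, we obtain the weak version, and the strong version up to the parameter $c$, under any one of conditions (b), (c) and (d). We have not been able to show that these conditions follow from the Hopf property alone. Theorem 1.1 and Proposition 4.1 need none of them.

## 2. Towers of algebras and twisted nilCoxeter algebras

As in [BLL], a *tower of algebras* is a sequence of finite-dimensional $\mathbb C$-algebras $A_n$, with $A_0=\mathbb C$, together with associative unital embeddings $A_m\otimes A_n\to A_{m+n}$. We require $A_{m+n}$ to be projective over $A_m\otimes A_n$ on both sides. Every interval of length $k$ in $\{1,\dots,n\}$ gives a *copy* of $A_k$ in $A_n$, and the copies for disjoint intervals commute.

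Two operations preserve towers. The *opposite* tower reverses the multiplication in each $A_n$. The *mirror* tower reverses the order of the factors in the embeddings.

Projective modules over local algebras are free. We use this in the following form. Suppose that $\Lambda$ is free of rank $r$ as a right module over a subalgebra $B$. For left ideals $\mathfrak a,\mathfrak b\subset B$ and $x\in B$,
$$\dim\Lambda\mathfrak a=r\dim\mathfrak a,\qquad \Lambda\mathfrak a\cap\Lambda\mathfrak b=\Lambda(\mathfrak a\cap\mathfrak b),\qquad \{a\in\Lambda:ax=0\}=\Lambda\{b\in B:bx=0\}.\tag{2.1}$$

Suppose that $\dim A_1=1$ and $G(A)$ is a bialgebra. The dimension of a module is a coefficient of its iterated coproduct, so
$$\dim\operatorname{Ind}_{A_m\otimes A_n}^{A_{m+n}}(M\otimes M')=\binom{m+n}{m}\dim M\,\dim M'.\tag{2.2}$$
In particular $\dim A_n=n!$.

If $A_3$ is local, so is its subalgebra $A_2$. When $\dim A_2=2$ we therefore have $A_2=\mathbb C[t]/(t^2)$. We write $t_i\in A_n$ for the copy of $t$ on the interval $\{i,i+1\}$.

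The elements $c^iT_i$ of $N_n(c)$ satisfy the ordinary nilCoxeter relations. So the following standard facts [FS, K] hold for every $c$, with $T_w$ defined up to a nonzero scalar.

- The elements $T_w$, $w\in\mathfrak S_n$, form a basis of $N_n(c)$. The algebra is local and is free on both sides over its parabolic subalgebras. We denote its simple module by $S_n$.
- Every nonzero ideal contains $T_{w_0}$. This element is proportional to $T_1\cdots T_{n-1}T_{w_0'}$, where $w_0'$ is the longest element of $\mathfrak S_{n-1}$.
- The module $U_n=\operatorname{Ind}S_{n-1}$ has basis $u_k=T_{n-k}\cdots T_{n-1}u_0$ for $0\le k\le n-1$. We have $T_ju_k=0$ unless $j=n-k-1$. Hence $\operatorname{Res}U_n\cong S_{n-1}\oplus U_{n-1}$.

Since $t$ is unique up to a scalar, $c$ is an invariant of the tower $N(c)$. The parameter therefore cannot be omitted from our theorems.

## 3. Proof of Theorem 1.1

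Put $\Lambda=A_4$. Let $L$ and $R$ be the copies of $A_3$ on $\{1,2,3\}$ and $\{2,3,4\}$, with maximal ideals $\mathfrak m_L$ and $\mathfrak m_R$. The algebra $\Lambda$ is free on both sides over $L$, over $R$, and over $E=\mathbb C[t_1,t_3]/(t_1^2,t_3^2)$. The algebra $L$ is free on both sides over $\mathbb C[t_1]$ and over $\mathbb C[t_2]$.

### 3.1. Three possibilities

Let $B\subset L$ be the subalgebra generated by $t_1,t_2$, and let $\mathfrak n$ be its maximal ideal.

**Lemma 3.1.** *One of the following holds.*

*(I) $B=L$, and $t_1,t_2$ identify $L$ with some $N_3(c)$.*

*(II) $B$ has basis $1,t_1,t_2,t_1t_2,t_2t_1$, and $\mathfrak n^3=0$.*

*(III) $B$ has basis $1,t_1,t_2,t_1t_2$, and $t_1t_2=c\,t_2t_1$ for some $c\ne0$.*

*Proof.* Suppose that $t_1t_2=0$. Then $t_1\in Lt_2$ by (2.1), and so $t_2\in Rt_3$. This gives $t_1\in\Lambda t_3$ and $t_1t_3=0$, which is false. So $t_1t_2\neq0$, and the opposite tower gives $t_2t_1\ne0$.

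Suppose there is a nontrivial relation $\alpha t_1t_2+\beta t_2t_1\in\mathfrak n^3$. If $\beta=0$, the ideal $X$ of $B$ generated by $t_1t_2$ satisfies $X\subset\mathfrak nX+X\mathfrak n$. Then $X=0$, which we have excluded. Likewise $\alpha\ne0$. Multiplying the relation on the right by $t_1$ and by $t_2$ gives $\mathfrak n^3=\mathfrak n^4$, so $\mathfrak n^3=0$. This is case (III).

If there is no such relation, then $\dim B=5+\dim\mathfrak n^3$. If $\mathfrak n^3=0$ we are in case (II). Otherwise $B=L$ and $\dim\mathfrak n^3=1$. Since $\dim Lt_1=\dim Lt_2=3$, both $t_1t_2t_1$ and $t_2t_1t_2$ are nonzero. This is case (I). ∎

We must exclude (II) and (III). We first describe $L$ in these cases.

In case (II), $Lt_i=\{x\in L:xt_i=0\}$ is three-dimensional. It is therefore spanned by $t_i,t_1t_2,t_2t_1$.

In case (III), $B$ is a Frobenius algebra, so it is a direct summand of $L$ as a right $B$-module. The complement is two-dimensional and is free over each $\mathbb C[t_i]$. Hence there are $w\in\mathfrak m_L$ and $\lambda\ne0$ such that
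$$L=B\oplus\langle w,wt_1\rangle,\qquad wt_2=\lambda wt_1.\tag{3.1}$$
Here $\langle\ \rangle$ denotes linear span. It follows that $Lt_i=\langle t_i,t_1t_2,wt_1\rangle$ and $\mathfrak m_L=\mathbb Cw+Lt_1+Lt_2$.

In both cases $\dim(Lt_1\cap Lt_2)=2$. Also, each of $t_1t_2$ and $t_2t_1$ spans a left ideal of $L$, and so has left annihilator $\mathfrak m_L$. By passing to the opposite tower, each of them also spans a right ideal.

Now put
$$I_i=\Lambda t_i,\qquad \Sigma=I_1+I_2+I_3,\qquad \Pi=I_1\cap I_2\cap I_3,\qquad z=\dim\Lambda/\Sigma,\qquad z'=\dim\Pi.$$
By (2.1), $I_i$ is the left annihilator of $t_i$ and has dimension $12$. The left ideal $I_1\cap I_3=\Lambda t_1t_3$ has dimension $6$, and $I_1+I_3$ is the left annihilator of $t_1t_3$. Therefore
$$\dim\Lambda t_2t_1t_3=6-z,\qquad \dim\Lambda t_1t_3t_2=6-z'.\tag{3.2}$$

We also have $\dim(I_1\cap I_2)=\dim(I_2\cap I_3)=8$. The space $I_3\cap(I_1+I_2)$ contains $(I_1\cap I_3)+(I_2\cap I_3)$, which has dimension $14-z'$. Hence $\dim\Sigma\le16+12-(14-z')$, that is,
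$$z+z'\ge10.\tag{3.3}$$

### 3.2. Case (II) does not occur

Here $I_1\cap I_2=\Lambda t_1t_2+\Lambda t_2t_1$. Right multiplication by $t_3$ on this space has kernel $\Pi$, so
$$8-z'\le\dim\Lambda t_1t_2t_3+\dim\Lambda t_2t_1t_3.$$
The elements $t_2t_3$ and $t_3t_2$ have the same left annihilator $\Lambda\mathfrak m_R$. Hence $\dim\Lambda t_1t_2t_3=\dim\Lambda t_1t_3t_2$.

By (3.2) we get $8-z'\le12-z-z'$, so $z\le4$. Since $z'\le6$, inequality (3.3) forces $z=4$ and $z'=6$. Thus
$$t_1t_3t_2=0,\qquad t_2t_1t_3\ne0.$$
The opposite tower is also in case (II). For that tower the first conclusion reads $t_2t_3t_1=0$, which contradicts the second.

### 3.3. Case (III): two endomorphisms

For the rest of this section we assume (III). Let $w_1\in L$ and $w_2\in R$ be the copies of $w$. Let $J$ be the span of the monomials of positive degree in $t_1,t_2,t_3$, so that $\Sigma=\Lambda J$. The $t_i$ commute up to scalars. With $\zeta=t_1t_2t_3$, we have $J^3=\mathbb C\zeta$ and $J^4=0$.

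Put $\epsilon=\dim\Lambda\zeta$. By (3.2), $z=z'=6-\epsilon$, and then $\epsilon\le1$ by (3.3).

Let $\Omega$ be the left annihilator of $\zeta$, and let $Z=\Omega/\Sigma$. This is a left $\Lambda$-module of dimension $6-2\epsilon$. Right multiplication by $t_1t_3$ induces an isomorphism
$$Z\xrightarrow{\ \sim\ }\Pi/\Lambda\zeta.\tag{3.4}$$
Indeed, $at_1t_3\in\Lambda\zeta$ if and only if $a\in\Sigma$, and $at_1t_3\in\Pi$ if and only if $a\in\Omega$.

Right multiplication by $t_1t_2$ or $t_2t_3$ also maps $Z$ to $\Pi/\Lambda\zeta$. We can therefore define $\theta,\varphi\in\operatorname{End}_\Lambda(Z)$ by
$$at_1t_2\equiv\theta(a)\,t_1t_3,\qquad at_2t_3\equiv\varphi(a)\,t_1t_3\pmod{\Lambda\zeta}.$$

Let $Y$ and $Y'$ be the submodules of $Z$ generated by $w_1$ and $w_2$.

**Lemma 3.2.** *We have $\ker\theta=Y$ and $\ker\varphi=Y'$, and both are two-dimensional. The map $\varphi$ acts on $Y$ as $\lambda$, and $\theta$ acts on $Y'$ as $c/\lambda$. If $c\ne1$, then $Y\subset\operatorname{im}\theta$ and $Y'\subset\operatorname{im}\varphi$.*

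*Proof.* We have $at_1t_2\in\Lambda\zeta$ exactly when $a\in I_3+\Lambda\mathfrak m_L=\Sigma+\Lambda w_1$. This left ideal has codimension $4-\epsilon$, while $\Sigma$ has codimension $6-\epsilon$. So $\ker\theta=Y$ has dimension two. The eigenvalues are read off from $w_1t_2=\lambda w_1t_1$ and $w_2t_3=\lambda w_2t_2$.

Let $c\ne1$, and put $\mu=\lambda/c$. By (3.1), if $x\in L$ and $x(t_2-\mu t_1)=0$, then $xt_1\in\mathbb Ct_1t_2$. The element $w_1t_3$ is annihilated on the right by $t_2-\mu t_1$. So (2.1) gives $w_1t_1t_3=at_1t_2$ for some $a\in\Lambda$. Then $a\in\Omega$ and $\theta(a)=w_1$.

The remaining statements about $\varphi$ follow by passing to the mirror tower. ∎

**Lemma 3.3.** *We have $\epsilon=1$, $Z=Y\oplus Y'$ and $c=1$.*

*Proof.* Suppose that $\epsilon=0$. Then $\Sigma=I_1+I_3$, and $Z=\Lambda/\Sigma$ is cyclic of dimension six.

For $a\in\Lambda$, write $at_2=a't_1+a''t_3$. Multiplying on the right by $t_3$ and by $t_1$ shows that $a'=\varphi(a)$ and $a''=c^{-1}\theta(a)$ in $Z$. Multiplying by $t_2$ then gives
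$$\theta\varphi=\gamma\,\varphi\theta,\qquad\gamma=-c^{-2}.$$

A projective $\Lambda$-module is free over both $L$ and $E$, so its dimension is divisible by $12$. Thus $\Lambda$ has at most two indecomposable summands, and the same is true of its quotient $Z$. It follows that $Z=Z_0\oplus Z_1$, where $Z_0\supset Y$ and $Z_1\supset Y'$ are the generalized eigenspaces of $\theta$ for $0$ and $c/\lambda$, and that both are indecomposable.

By the displayed relation, $\varphi$ preserves $Z_0$ and $Z_1$. It has a single eigenvalue on each, namely $\lambda$ on $Z_0$ and $0$ on $Z_1$.

If $\gamma\ne1$, the relation forces $\theta=0$ on $Z_0$ and $\varphi=0$ on $Z_1$. Then $\dim Z=4$, a contradiction.

If $\gamma=1$, then $c\ne1$. By Lemma 3.2, the two-dimensional kernel of $\theta|_{Z_0}$ lies in its image, so $\dim Z_0\ge4$. The same argument for $\varphi|_{Z_1}$ gives $\dim Z_1\ge4$, again a contradiction.

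Hence $\epsilon=1$ and $\dim Z=4$, so $Z=Y\oplus Y'$. Now $\operatorname{im}\theta=Y'$ does not contain $Y$, so $c=1$ by Lemma 3.2. ∎

The $t_i$ therefore commute. Replacing $t_i$ by $\lambda^{-i}t_i$ in $\Lambda$, we may assume that
$$w_1t_1=w_1t_2,\qquad w_2t_2=w_2t_3.$$
Then $\theta$ is the projection of $Z$ onto $Y'$ along $Y$. The situation is symmetric under exchanging $(L,t_1,w_1,Y)$ with $(R,t_3,w_2,Y')$.

### 3.4. Case (III): the structure of $\Lambda$

**Lemma 3.4.**

*(i) $\Lambda$ is local, with maximal ideal $\mathfrak m=\Omega$.*

*(ii) $Y$ has basis $w_1,w_2w_1$ and is annihilated by $J$ and $\mathfrak m_L$. Symmetrically, $Y'$ has basis $w_2,w_1w_2$ and is annihilated by $J$ and $\mathfrak m_R$.*

*(iii) $w_2w_1w_2\,t_1t_2$ and $w_1w_2w_1\,t_2t_3$ are nonzero.*

*Proof.* Let $V=\Lambda/\Lambda\mathfrak m_L\cong\Lambda t_1t_2$, with generator $v$. Let $k=\Lambda\zeta\cong\Lambda/\Omega$. We compare two filtrations of $V$.

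The first is $0\subset\Lambda t_3v\subset\Omega v\subset V$. Its factors are $k$, $Z/Y\cong Y'$ and $k$.

For the second, let $H=\Lambda\mathfrak m_L/(I_1+I_2)$. The $L$-module $\mathfrak m_L/(Lt_1+Lt_2)$ is one-dimensional, so $v\mapsto w_1$ defines an isomorphism $V\cong H$. Right multiplication by $t_3$ induces an endomorphism $\tau$ of $H$ with $\tau^2=0$.

The kernel of the natural surjection $H\to Y$ is the image of $\Lambda\mathfrak m_L\cap I_3=\Omega t_3$. We have $\Omega=\Sigma+\Lambda w_1+\Lambda w_2$, and both $\Sigma t_3$ and $w_2t_3$ lie in $I_1+I_2$. So this kernel is $\operatorname{im}\tau$. It is two-dimensional and hence equals $\ker\tau$. Thus $V$ has a submodule $V_1$ with
$$V_1\cong Y\cong V/V_1.$$

In $G_0(\Lambda)$ we obtain $2[Y]=[Y']+2[k]$ and, by symmetry, $2[Y']=[Y]+2[k]$. Hence $[Y]=[Y']=2[k]$. Since $\Lambda$ is filtered by copies of $V$, its only simple module is $k$. This proves (i), and shows that $\mathfrak m=\Lambda\mathfrak m_L+\Lambda\mathfrak m_R$.

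The module $Y$ is two-dimensional and cyclic, and its generator is annihilated by $\mathfrak m_L$. So $\mathfrak m_LY=0$ and $\mathfrak m_RY\ne0$. The reverse holds for $Y'$, so $Y\not\cong Y'$.

If $t_3v\notin V_1$, then $V_1$ maps isomorphically onto $\mathfrak mv/\mathbb Ct_3v\cong Y'$, which is impossible. So $t_3v\in V_1$. This shows that $t_3Y=0$. Therefore $JY=0$ and $w_2Y\ne0$, and (ii) follows by symmetry.

Finally, $w_1w_2v$ lies in $V_1$, because $w_1$ annihilates $V/V_1$. By (ii) and the first filtration, it is linearly independent of $t_3v$, which spans the socle of $V_1$. So it generates $V_1\cong Y$. Hence $w_2w_1w_2v\ne0$, which proves (iii). ∎

By (ii), $J$ annihilates $\Lambda/\Sigma$, that is, $J\Lambda\subset\Lambda J$. Thus $\Lambda J^i$, $\mathfrak mJ$ and $\mathfrak m^2J$ are two-sided ideals. Also $\mathfrak mJ^3=0$.

It follows that
$$\Lambda J=\langle t_1,t_2,t_3\rangle\oplus\mathfrak mJ.$$
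For $x\in\Lambda J$, call its component $\ell$ in the first summand the *linear part* of $x$. We have $xy=\ell y$ for all $y\in J^2$. In particular, if $x(t_2-t_1)=0$, then $\ell$ is a multiple of $t_1+t_2$. If $x(t_3-t_2)=0$, then $\ell$ is a multiple of $t_2+t_3$.

**Lemma 3.5.** *We have*
$$t_1w_1,\ t_2w_1\in\langle w_1t_1,\,t_1t_2\rangle,\qquad w_1^2\in\langle t_1+t_2,\,w_1t_1,\,t_1t_2\rangle,$$
*together with the symmetric statements. At least one of $Jw_1$ and $Jw_2$ is contained in $\mathfrak mJ$.*

*Proof.* The elements of $\mathfrak m_Lw_1$ lie in $Lt_1+Lt_2$ and are annihilated on the right by $t_2-t_1$. So they lie in $\langle t_1+t_2,w_1t_1,t_1t_2\rangle$. For $i=1,2$, write
$$t_iw_1=\beta_i(t_1+t_2)+\mu_iw_1t_1+\nu_it_1t_2.$$
For $i,j\in\{1,2\}$ we have $t_jt_iw_1=0$, which gives $\beta_i+\mu_i\beta_j=0$. If some $\beta_i\ne0$, then $\mu_i=-1$. So in all cases $\beta_1=\beta_2$.

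Right multiplication by $w_1$ on $\Lambda J/\mathfrak mJ$ is nilpotent, and it multiplies $t_1+t_2$ by $2\beta_1$. Hence $\beta_1=\beta_2=0$.

The linear parts of $t_3w_1$ and $t_1w_2$ have the form $\beta(t_1+t_2)$ and $\beta'(t_2+t_3)$. Right multiplication by $w_1w_2$ on $\Lambda J/\mathfrak mJ$ then multiplies $t_2+t_3$ by $\beta\beta'$. It is nilpotent, so $\beta\beta'=0$. ∎

### 3.5. Case (III) does not occur

By symmetry we may assume that $Jw_1\subset\mathfrak mJ$. As above, let $\beta'(t_2+t_3)$ be the linear part of $t_1w_2$.

For $a\in\mathfrak m$, let $\psi_0(a)$ be the coefficient of $w_2$ when the class of $a$ is expanded in the basis $w_1,w_2w_1,w_2,w_1w_2$ of $Z$. For $x\in\mathfrak mJ$ we have $xt_1\in\Pi$. Let $\psi(x)$ be the value of $\psi_0$ on the element of $Z$ that corresponds to $xt_1$ under (3.4).

Since $\theta$ is the projection onto $Y'$,
$$\psi\big(a(\alpha_1t_1+\alpha_2t_2+\alpha_3t_3)\big)=(\alpha_2+\alpha_3)\,\psi_0(a)\qquad(a\in\mathfrak m).$$
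By Lemma 3.4, $\psi_0$ vanishes on $\mathfrak m^2$ and on $w_1\Lambda$. So $\psi$ vanishes on
$$X=\mathfrak m^2J+w_1\Lambda J+\Lambda J^2.$$
We evaluate $\psi(w_2^2w_1w_2)$ in two ways.

**First evaluation.** The element $q=w_2w_1w_2$ lies in $\Lambda J$ and is annihilated on the right by $t_3-t_2$. So its linear part is $\kappa(t_2+t_3)$ for some $\kappa$. We have $qt_1t_2=\kappa\zeta$, so $\kappa\ne0$ by Lemma 3.4(iii). Therefore
$$\psi(w_2^2w_1w_2)=\psi(w_2q)=2\kappa\ne0.\tag{3.5}$$

**Second evaluation.** By Lemma 3.5, $w_2^2$ is a linear combination of $t_2$, $t_3$, $w_2t_2$ and $t_2t_3$. By the same lemma, the elements $t_2w_1w_2$, $w_2t_2w_1w_2$ and $t_2t_3w_1w_2$ lie in $X$. It remains to consider $t_3w_1w_2$.

Since $t_3w_1\in\mathfrak mJ$, we can write
$$t_3w_1=w_2\ell+w_1\ell'+y,\qquad \ell,\ell'\in\langle t_1,t_2,t_3\rangle,\quad y\in\mathfrak m^2J+\Lambda J^2.\tag{3.6}$$
Let $\alpha_1$ be the coefficient of $t_1$ in $\ell$. The linear part of $\ell w_2$ is $\alpha_1\beta'(t_2+t_3)$. Both $w_1\ell'w_2$ and $yw_2$ lie in $X$. Hence
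$$\psi(t_3w_1w_2)=2\alpha_1\beta'.$$

Now multiply (3.6) on the left by $t_1$ and on the right by $t_2$. We compute each term.

- The left side is $t_3(t_1w_1)t_2$. It vanishes by Lemma 3.5, because $t_3w_1\in\mathfrak mJ$ and $\mathfrak mJ^3=0$.
- The term $t_1w_1\ell't_2$ vanishes, because $t_1w_1\in\mathfrak mJ$.
- We have $\mathfrak m^2\subset\langle w_1w_2,w_2w_1\rangle+\Lambda J$. Since $Jw_1\subset\mathfrak mJ$, this gives $t_1\mathfrak m^2\subset\mathfrak mJ$. Hence $t_1yt_2=0$.
- The remaining term is $t_1w_2\ell t_2=\beta'(t_2+t_3)\ell t_2=\alpha_1\beta'\zeta$.

Thus $\alpha_1\beta'=0$. So $\psi(w_2^2w_1w_2)=0$, contradicting (3.5). Case (III) is impossible, and Theorem 1.1 is proved. ∎

## 4. Proof of Theorem 1.2

Let $A$ satisfy the hypotheses of Theorem 1.2. By (2.2) and Theorem 1.1, the assignment $T_i\mapsto t_i$ defines homomorphisms
$$\iota_n:N_n(c)\to A_n.$$
They are compatible with the embeddings and are bijective for $n\le3$. The two sides have the same dimension, so $\iota_n$ is bijective if and only if $\iota_n(T_{w_0})\ne0$.

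### 4.1. The first degree of failure

Suppose that some $\iota_n$ is not bijective, and let $d\ge4$ be the least such $n$. Let
$$V=\operatorname{Ind}S_{d-1}=A_d\Big/\sum_{i\le d-2}A_dt_i,$$
with generator $v_0$, and put $v_k=t_{d-k}\cdots t_{d-1}v_0$.

By (2.1), $V\cong A_d\,\iota_d(T_{w_0'})$. Since $\iota_d(T_{w_0})=0$, we have $v_{d-1}=0$. Let $m$ be the least integer with $v_m=0$.

The next proposition uses the higher terms of the tower to show that $m$ cannot be small.

**Proposition 4.1.** *We have $m^{d-1}\ge(d-1)!$. In particular $m\ge3$ if $d\ge5$. If $d=4$, then $\dim A_4v_1\ge2$.*

*Proof.* Let $Z_n=A_n/\sum_{i<n}A_nt_i$ and $z_n=\dim Z_n$. For $n\ge d-1$, consider
$$M=\operatorname{Ind}Z_n=A_{n+1}\Big/\sum_{i<n}A_{n+1}t_i.$$
By (2.2) it has dimension $(n+1)z_n$. Let $e_0$ be its generator, and put $e_k=t_{n+1-k}\cdots t_ne_0$.

Applying the relation $v_m=0$ in the copy of $A_d$ on the last $d$ letters gives $e_m=0$. The nilCoxeter relations give $t_je_k=0$ unless $j=n-k$. So each $A_{n+1}e_k/A_{n+1}e_{k+1}$ is generated by a vector that is annihilated by all the $t_j$. It is therefore a quotient of $Z_{n+1}$. Hence
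$$(n+1)z_n\le m\,z_{n+1}.$$

Starting from $z_{d-1}=1$, we obtain
$$z_{2d-2}\ge\frac{(2d-2)!}{(d-1)!\,m^{d-1}}.$$
On the other hand, $Z_{2d-2}$ is a quotient of the module induced from $S_{d-1}\otimes S_{d-1}$, so
$$z_{2d-2}\le\frac{(2d-2)!}{((d-1)!)^2}.\tag{4.1}$$
Comparing the two bounds gives $m^{d-1}\ge(d-1)!$. For $d\ge5$ we have $2^{d-1}<(d-1)!$, so $m\ge3$.

Now let $d=4$ and $s=\dim A_4v_1$, so that $z_4=4-s$. For $n=4,5$ we have $M/A_{n+1}e_1=Z_{n+1}$. The submodule $A_{n+1}e_1$ is a quotient of the module induced from $S_{n-3}\otimes A_4v_1$. By (2.2),
$$z_5\ge5z_4-5s,\qquad z_6\ge6z_5-15s.$$
So $z_6\ge120-75s$. Since $z_6\le20$ by (4.1), we get $s\ge2$. ∎

### 4.2. The equivalences

Condition (a) implies (b), (c) and (d), by the facts listed in Section 2.

**(c) implies (a).** The algebra $A_3$ is generated by $t_1$ and $t_2$. So (c) says that every $\iota_n$ is surjective, and hence bijective.

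**(b) implies (a).** Suppose that (a) fails, and use the notation of Section 4.1. By (b),
$$\operatorname{Res}V\cong S_{d-1}\oplus U_{d-1}.$$
So $t_{d-2}V$ is a line, and $t_1\cdots t_{d-3}$ is nonzero on this line. If $v_2=t_{d-2}v_1$ were nonzero, we would get $v_{d-1}\ne0$. Hence $m\le2$, and Proposition 4.1 gives $d=4$.

Now $t_1v_1=t_2v_1=0$. So there is an endomorphism $\tau$ of $V$ with $\tau(v_0)=v_1$. We have $\tau^2(v_0)=t_3v_1=0$. By Proposition 4.1 the image of $\tau$ has dimension at least two. As $\dim V=4$, it follows that
$$\ker\tau=\operatorname{im}\tau\cong V/\operatorname{im}\tau.$$

Each of $t_1,t_2$ has rank one on $V$. If one of them acted nontrivially on $\operatorname{im}\tau$, it would also act nontrivially on $V/\operatorname{im}\tau$, and would have rank at least two on $V$. So both annihilate $\operatorname{im}\tau$ and $V/\operatorname{im}\tau$. This gives $t_1t_2V=0$, which is false on the summand $U_3$.

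**(d) implies (a).** Suppose again that (a) fails. We use the following case of a theorem of Tenner [T, Theorem 3.8]. If a permutation $w$ has a decreasing subsequence of length $d$, then some reduced word for $w$ contains, as a consecutive factor, a shift of a reduced word for the longest element of $\mathfrak S_d$.

Since $\iota_d(T_{w_0})=0$, we get $\iota_n(T_w)=0$ for every such $w$. Every other permutation is a union of $d-1$ increasing subsequences, so there are at most $(d-1)^{2n}$ of them in $\mathfrak S_n$. The image of $\iota_n$ therefore has dimension at most $(d-1)^{2n}$, and (d) fails. ∎

## 5. Towers of arbitrary rank

Write $\operatorname{Res}_{a,b}$ for restriction to $A_a\otimes A_b$. The tower $A$ is a Mackey tower if, for every $A_m$-module $M$, every $A_n$-module $M'$ and every $a+b=m+n$,
$$\operatorname{Res}_{a,b}\operatorname{Ind}(M\otimes M')\ \cong\bigoplus_{i+j=a}\operatorname{Ind}^{A_a\otimes A_b}_{A_i\otimes A_j\otimes A_{m-i}\otimes A_{n-j}}\big(\operatorname{Res}_{i,m-i}M\otimes\operatorname{Res}_{j,n-j}M'\big).\tag{5.1}$$
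On the right, the two middle tensor factors are exchanged. Formula (5.1) implies that $G(A)$ is a bialgebra. When $\dim A_1=1$, it also implies condition (b) of Theorem 1.2.

*Proof of Theorem 1.3.* The subalgebra $A_1$ of $A_3$ is local. Let $\mathfrak r_n$ be the radical of $A_1^{\otimes n}\subset A_n$, and call an $A_n$-module *plain* if $\mathfrak r_n$ annihilates it.

We claim that induction preserves plain modules. Take $b=1$ in (5.1). The last copy of $A_1$ acts on each summand as it does on a restriction of $M$ or of $M'$, so its radical acts as zero. The other copies of $A_1$ act on a module induced from plain modules of smaller total degree. The claim follows by induction on $m+n$.

In particular $A_n/A_n\mathfrak r_n$ is plain, since it is induced from the simple module of $A_1^{\otimes n}$. Thus $\mathfrak r_nA_n\subset A_n\mathfrak r_n$. The two spaces have the same dimension, because $A_n$ is free on both sides over $A_1^{\otimes n}$. They are therefore equal, and form a nilpotent two-sided ideal. Let $\bar A_n$ be the quotient of $A_n$ by this ideal.

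We have
$$\bar A_{m+n}=A_{m+n}\otimes_{A_m\otimes A_n}(\bar A_m\otimes\bar A_n),$$
and similarly on the other side. So $\bar A_{m+n}$ is projective over $\bar A_m\otimes\bar A_n$ on both sides. Induction and restriction for $\bar A$ agree with those for plain $A$-modules, so $\bar A$ satisfies (5.1).

Applying (5.1) to the regular modules shows that $\bar A_m\otimes\bar A_n$ is a direct summand of $\bar A_{m+n}$ as a left module. Hence the structure maps are injective.

Thus $\bar A$ is a Mackey tower with $\bar A_1=\mathbb C$ and $\bar A_3$ local. By Theorem 1.2, $\bar A\cong N(c)$. It follows that every $A_n$ is local and that $A_{m+n}$ is free of rank $\binom{m+n}{m}$ over $A_m\otimes A_n$.

These ranks determine all the structure constants. We get $K(A)=\mathbb Z[x]$ with $[A_n]=x^n$, and $G(A)$ is the dual algebra of divided powers, with $[S_n]=x^n/n!$. ∎

Such towers exist in every rank. For any finite-dimensional local algebra $F$, take the wreath products $F^{\otimes n}\rtimes N_n(1)$, as considered for Frobenius algebras $F$ in [SS].

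## 6. Further directions

To finish the case where $A_3$ is local, one must rule out the degree $d$ of Section 4.1. Our results describe what a tower with such a degree would look like.

- It agrees with some $N(c)$ below degree $d$, and $d\ge4$.
- Its copies of $A_2$ generate a subalgebra of $A_n$ of dimension at most $(d-1)^{2n}$, although $\dim A_n=n!$.
- The chain $v_0,v_1,\dots$ in $\operatorname{Ind}S_{d-1}$ has at least $((d-1)!)^{1/(d-1)}$ and at most $d-1$ nonzero terms.

We do not know whether such a tower exists. Theorem 1.1 does not use the Hopf property, which suggests a stronger question. Is every tower with $\dim A_n=n!$ and $A_3$ local isomorphic to some $N(c)$?
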